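\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\II}{{\mathcal I}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Eff}{Eff}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[On the initial degree of fat points]{On the initial degree of fat points of $\PP^n$ in linearly general position}
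\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the degrees and the multiplicities that a hypersurface of $\PP^n$ can have at a set of points in linearly general position, for every $n$ and any number $s\ge n+3$ of points. They are exactly those that occur for points on a rational normal curve. This proves the initial degree case of a 1994 conjecture of Catalisano and Gimigliano. We also obtain the sharp lower bound for the Waldschmidt constant of such a set, and we show that it is attained only on a rational normal curve.
\end{abstract}

\maketitle

\section{Introduction}

Let $P=\{p_1,\dots,p_s\}$ be a set of points of the complex projective space $\PP^n$ in \emph{linearly general position}, meaning that any $n+1$ of them are linearly independent. We write $\LL_P=\LL_{P,d}(m_1,\dots,m_s)$ for the linear system of degree $d$ hypersurfaces with multiplicity at least $m_i$ at $p_i$. The least $d$ for which $\LL_P$ is non-empty is the \emph{initial degree} of the fat point scheme $\sum m_ip_i$. As soon as $s\ge n+4$, the dimension of $\LL_P$ and the initial degree vary with $P$, and one asks which configurations are extremal. In 1994 Catalisano and Gimigliano \cite{CG} conjectured that the dimension is always largest when $P$ lies on a rational normal curve (Conjecture \ref{CGconj}).

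We first recall what is known. For points on a rational normal curve the dimension was computed by Catalisano in the plane \cite{Cat}, and by Catalisano and Gimigliano in $\PP^3$ \cite{CG}. In $\PP^n$, a recursive algorithm was proposed in \cite{CEG}. It follows from the work of Castravet and Tevelev \cite{CT}, who found generators for the Cox ring of the blow-up, and Laface, Postinghel and Santana S\'anchez \cite{LPS} turned it into a closed formula.

Much less is known for an arbitrary set in linearly general position. Catalisano, Trung and Valla \cite{CTV} proved that rational normal curves maximize the regularity index. This gives the conjecture at the upper end of the range of degrees, where the conditions become independent. At the lower end, where the system becomes empty, sharp results were available for $s\le n+3$: Brambilla, Dumitrescu and Postinghel gave a criterion for non-emptiness \cite[Theorem 5.1]{BDP}, and Nagel and Trok \cite{NT} studied the initial degrees of symbolic powers. Such sets, however, always lie on a rational normal curve.

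In this article we settle the conjecture at the lower end, with no restriction on the dimension, the number of points or the multiplicities. For $S\subseteq\{1,\dots,s\}$ with $|S|\ge n+3$, set
\begin{equation}\label{kS}
k_S=\left\lceil\frac{\sum_{i\in S}m_i-nd}{|S|-n-2}\right\rceil .
\end{equation}

\begin{theorem}\label{main}
Let $n\ge2$, $s\ge n+3$, $d\ge1$ and $m_1,\dots,m_s\ge0$. The following are equivalent.
\begin{enumerate}
\item[(a)] $\LL_{P,d}(m_1,\dots,m_s)$ is non-empty for some $P$ in linearly general position.
\item[(b)] $\LL_{P,d}(m_1,\dots,m_s)$ is non-empty for every $P$ on a rational normal curve.
\item[(c)] The following inequalities hold, where $1\le t\le (n+1)/2$:
\begin{align*}
(A)&& m_i&\le d, && i=1,\dots,s,\\
(B)&& \textstyle\sum_{i\in S}m_i&\le nd, && |S|=n+2,\\
(C_t)&& tk_S+\textstyle\sum_{i\in I}m_i&\le (n-t)d, && I\subset S,\ |S|\ge n+3,\ |I|=n+1-2t.
\end{align*}
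\end{enumerate}
\end{theorem}

In particular, rational normal curves minimize the initial degree. For $s=n+3$ the theorem is the criterion of \cite{BDP}. We do not prove the conjectured inequality of dimensions in the intermediate degrees.

The proof of $(C_t)$ depends on whether the projection of the points from the span of those indexed by $I$ lies on a rational normal curve. If it does, we use a base locus lemma for cones over the curve (Lemma \ref{baselocus}), together with the fact that the multiplicity along a curve propagates to its secant varieties, as in \cite[Lemma 4.1]{BDP}. If it does not, there is no curve to restrict to. We then remove the points one at a time by means of invariants of binary forms, and we show that the only obstructions to this process come from secant hypersurfaces of rational normal curves. The outcome is an inequality valid for all configurations that are not on such a curve (Theorem \ref{offcurve}).

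As an application we find the least Waldschmidt constant of $s$ points in linearly general position, and we show that it characterizes points on a rational normal curve (Corollary \ref{waldschmidt}).

The paper has the following structure. Section \ref{sec:systems} fixes the notation and states the conjecture. Section \ref{sec:curves} contains the facts we need on projections and secant varieties of rational normal curves. The base locus lemma is proved in Section \ref{sec:base}, and configurations not on a rational normal curve are treated in Section \ref{sec:off}. Section \ref{sec:proof} contains the proof of Theorem \ref{main}. In Section \ref{sec:appl} we give applications to Waldschmidt constants, effective cones and powers of linear forms.

\section{Linear systems with base points in linearly general position}\label{sec:systems}

Throughout, $P\subset\PP^n$ is a finite set in linearly general position, and
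$$\rho=|P|-n-2\ge1 .$$
All forms are non-zero. We use the same letter for a point and for a vector representing it.

\begin{definition}
Let $F$ be a form of degree $d$ and let $p\in\PP^n$. The \emph{degree of $F$ in the direction $p$} is
$$\lambda_p(F)=d-\mult_p(F).$$
It is the degree in $\tau$ of the polynomial $F(x+\tau p)$. We also set
$$\mu_P(F)=\sum_{p\in P}\lambda_p(F)-2d .$$
\end{definition}

Both $\lambda_p$ and $\mu_P$ are additive on products, and $\lambda_p$ does not increase under partial differentiation.

\begin{lemma}\label{linear}
Let $F$ be a form of degree $d$ in $n+1\ge1$ variables.
\begin{enumerate}
\item[(i)] If $F$ does not vanish identically on the span of $q_1,\dots,q_t$, then $d\le\sum_i\lambda_{q_i}(F)$.
\item[(ii)] If any $n+1$ of the vectors $q_1,\dots,q_{n+2}$ are independent, then $2d\le\sum_i\lambda_{q_i}(F)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The polynomial $F(\sum\tau_iq_i)$ is homogeneous of degree $d$ and has degree at most $\lambda_{q_i}(F)$ in $\tau_i$. This gives (i). Part (ii) is trivial for $n=0$. For $n\ge1$, the rational normal curve through the $q_i$ and a general point is not contained in $\{F=0\}$. Hence $\sum_i\mult_{q_i}(F)\le nd$ by B\'ezout's Theorem.
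\end{proof}

For $I\subset P$ with $|I|\le n-1$, we denote by $P/I\subset\PP^{n-|I|}$ the image of $P\setminus I$ under the projection from the span of $I$, and we write $P/q$ for $P/\{q\}$. The set $P/I$ is in linearly general position and \emph{has the same $\rho$ as $P$}. Its points keep the names they have in $P$. Forms on $\PP^{n-|I|}$ are the same as forms on $\PP^n$ with $\lambda_q=0$ for all $q\in I$, and for $p\in P\setminus I$ the number $\lambda_p$ can be computed in either space.

\subsection{The Catalisano--Gimigliano Conjecture}

Let $H_Z$ denote the Hilbert function of a scheme $Z\subset\PP^n$.

\begin{conjecture}[\cite{CG}]\label{CGconj}
Let $Z=\sum m_ip_i$ and $Z'=\sum m_ip'_i$, where the $p_i$ are in linearly general position and the $p'_i$ are distinct points of a rational normal curve. Then $H_Z(d)\ge H_{Z'}(d)$ for all $d$.
\end{conjecture}

It is also conjectured in \cite{CG} that $H_{Z'}$ does not depend on the choice of the points $p'_i$; this is now known \cite{CT,LPS}. Theorem \ref{main} says that $H_{Z'}(d)=\binom{n+d}{n}$ implies $H_Z(d)=\binom{n+d}{n}$. It therefore proves Conjecture \ref{CGconj} in every degree smaller than the initial degree of $Z'$.

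\section{Projections and secant varieties of rational normal curves}\label{sec:curves}

We refer to \cite{Harris} for the classical facts used here. Any $n+3$ points in linearly general position lie on exactly one rational normal curve. The projection of such a curve from one of its points is again a rational normal curve. We regard $\PP^1$ as a rational normal curve in itself.

\begin{definition}
A finite set in linearly general position is \emph{Veronese} if it lies on a rational normal curve.
\end{definition}

Thus $P$ is Veronese whenever $n=1$ or $\rho=1$. If $P$ is Veronese, so is every $P/I$. We need two partial converses.

\begin{lemma}\label{twoproj}
Let $n\ge3$ and let $a,b\in P$ be distinct. If $P/a$ and $P/b$ are Veronese, then so is $P$.
\end{lemma}

\begin{proof}
Let $C$ be the rational normal curve through $n+3$ points of $P$ that include $a$ and $b$. Its projection from $a$ contains $n+2$ points of $P/a\subset\PP^{n-1}$, so it contains all of $P/a$. The same holds for $b$.

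Suppose that $p\in P\setminus C$. Each of the lines $\langle a,p\rangle$ and $\langle b,p\rangle$ is then secant or tangent to $C$, and they meet only at $p$. So the plane $\langle a,b,p\rangle$ meets $C$ in a scheme of length at least $4$. A hyperplane through this plane and $n-3$ further points of $C$ contradicts $\deg C=n$.
\end{proof}

\begin{lemma}\label{projdel}
Let $n\ge3$, $\rho\ge3$ and $a\in P$. If $P/a$ and $P\setminus\{a\}$ are Veronese, then so is $P$.
\end{lemma}

\begin{proof}
Let $n=3$. The set $P$ lies on a quadric cone $Q$ with vertex $a$, and $P\setminus\{a\}$ lies on a twisted cubic $C$. Since $|P\setminus\{a\}|=\rho+4\ge7$, we have $C\subset Q$. If $a\notin C$, the projection from $a$ maps $C$ onto a conic, which is impossible because $\deg C$ is odd.

For $n\ge4$ choose $b\in P\setminus\{a\}$. The set $P/b$ satisfies the same hypotheses, so it is Veronese by induction. Now apply Lemma \ref{twoproj}.
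\end{proof}

\subsection{Secant hypersurfaces and their cones}

Let $C\subset\PP^{2t}$ be the rational normal curve $z\mapsto(1,z,\dots,z^{2t})$, with $t\ge1$, and consider the Hankel matrix $M(x)=(x_{i+j})_{0\le i,j\le t}$. The curve $C$ is the locus where $M$ has rank one. The determinant $\Delta_t=\det M$ is irreducible of degree $t+1$. It defines the secant variety $\sigma_t(C)$, the closure of the union of the spans of $t$ points of $C$.

\begin{lemma}\label{hankel}
We have $\lambda_p(\Delta_t)=1$ for $p\in C$, and $\lambda_p(\Delta_t)\ge2$ for $p\notin C$.
\end{lemma}

\begin{proof}
Let $r$ be the rank of $M(p)$. Clearly $\lambda_p(\Delta_t)\le r$. Choose $t+1-r$ vectors $v_i=(1,z_i,\dots,z_i^t)$ spanning a complement of the image of $M(p)$, and let $x$ be such that $M(x)=\sum_i v_iv_i^{T}$. Then $\Delta_t(x+\tau p)$ is a non-zero multiple of $\tau^r$. Hence $\lambda_p(\Delta_t)=r$.
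\end{proof}

The following cones are among the generators of the Cox ring found in \cite{CT}; see also \cite[Section 3.2]{BDP}.

\begin{lemma}\label{cones}
Let $P$ be Veronese, and let $J\subseteq P$ have $\rho+2k$ elements, with $k\ge1$. There is a form $F_J$ of degree $k$ with $\lambda_p(F_J)=1$ for $p\in J$ and $\lambda_p(F_J)=0$ for $p\in P\setminus J$.
\end{lemma}

\begin{proof}
The set $P\setminus J$ has $n+2-2k$ points. If $k=1$, take the hyperplane they span. If $k\ge2$, project from their span to $\PP^{2k-2}$ and pull back the form $\Delta_{k-1}$ attached to the image of the curve.
\end{proof}

\section{Base locus lemma for cones}\label{sec:base}

If $P$ lies on a rational normal curve $C$, every form $F$ satisfies $\lambda_x(F)\le\lfloor\mu_P(F)/\rho\rfloor$ for all $x\in C$. This is \cite[Lemma 4.2]{CT}; see also \cite[Proposition 1.3]{CG} for $n=3$. We show that the same bound holds for a coefficient of $F$ when $P$ only lies on a cone over such a curve.

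Fix $I\subset P$ with $r=n-|I|\ge1$. Choose coordinates $x_0,\dots,x_r$ and $y_q$, $q\in I$, such that each $q\in I$ is the coordinate point of $y_q$. A form of degree $d$ can be written as
$$F=\sum_\alpha y^\alpha F_\alpha(x),$$
where the non-zero coefficients $F_\alpha$ are forms on $\PP^r$ of degree
\begin{equation}\label{coeffdeg}
d-|\alpha|\ \ge\ d-\sum_{q\in I}\lambda_q(F).
\end{equation}

\begin{lemma}[Base locus lemma]\label{baselocus}
Assume that $P/I$ lies on a rational normal curve $C\subseteq\PP^r$. Then there is a non-zero coefficient $F_\alpha$ such that
$$\lambda_x(F_\alpha)\le\left\lfloor\frac{\mu_P(F)}{\rho}\right\rfloor\qquad\text{for all }x\in C .$$
\end{lemma}

\begin{proof}
Write $\lambda_p=\lambda_p(F)$ and $T=P\setminus I$, so that $|T|=r+2+\rho$. We may assume that $C$ is parametrized by $(1,z,\dots,z^r)$, and that each $p\in T$ has coordinates $x=(1,z_p,\dots,z_p^r)$ and $y=\eta_p$, with distinct $z_p\in\CC$.

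\medskip
\emph{Step 1: the leading term along the cone.}
Let $k$ be the least order of vanishing along $C$ of the forms $F_\alpha$. (If $r=1$, then $k=0$.) The conormal bundle of $C$ is $\OO_{\PP^1}(-r-2)^{\oplus(r-1)}$, so $\II_C^k/\II_C^{k+1}$ is a direct sum of copies of $\OO_{\PP^1}(-k(r+2))$. Project onto a summand in which some $F_\alpha$ has non-zero image. We obtain a non-zero polynomial
$$f(z,y)=\sum_\alpha y^\alpha f_\alpha(z),\qquad \deg f_\alpha\le r(d-|\alpha|)-k(r+2).$$
Locally, $f$ is the coefficient of a monomial of degree $k$ in the Taylor expansion of $F$ with respect to coordinates normal to $C$. Hence $f$ has multiplicity at least $d-\lambda_p-k$ at $(z_p,\eta_p)$.

Let $a$ be the total degree of $f$ in the variables $y$, and put $\ell=d-a-k$. If $|\alpha|=a$ and $f_\alpha\ne0$, then $F_\alpha$ has degree $d-a$ and order $k$ along $C$, so $\lambda_x(F_\alpha)\le\ell$ for all $x\in C$. It remains to prove that $\rho\ell\le\mu_P(F)$.

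\medskip
\emph{Step 2: normalizing the multiplicities.}
Every monomial $(z-z_p)^i(y-\eta_p)^\alpha$ in the expansion of $f$ at $(z_p,\eta_p)$ satisfies $i\ge a-|\alpha|+\ell-\lambda_p$. Therefore
$$g=f\cdot\prod_{p\in T}(z-z_p)^{\lambda_p-\ell}=\sum_\alpha y^\alpha g_\alpha(z)$$
is a polynomial with multiplicity at least $a$ at every $(z_p,\eta_p)$. Substituting $d=a+k+\ell$ gives $\deg g_\alpha\le\delta+r(a-|\alpha|)$, where
\begin{equation}\label{delta}
\delta=\sum_{p\in T}\lambda_p-2(d-a)-\rho\ell=\mu_P(F)-\rho\ell+2a-\sum_{q\in I}\lambda_q .
\end{equation}
In particular $\delta\ge0$. If $I=\emptyset$, then $a=0$ and we are done. Assume from now on that $I\ne\emptyset$.

\medskip
\emph{Step 3: a vector bundle on $\PP^1$.}
Regard the local sections of $\OO^{\oplus I}\oplus\OO(r)$ as linear forms $\sum_q b_q(z)y_q+b_0(z)y_0$. Let $\EE$ be the subsheaf of those that vanish at $(z,y,y_0)=(z_p,\eta_p,1)$ for all $p\in T$. Near $z_p$, it is freely generated by $(z-z_p)y_0$ and the forms $y_q-\eta_{p,q}y_0$. By Step 2,
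$$\tilde g=\sum_\alpha y^\alpha y_0^{a-|\alpha|}g_\alpha(z)\ \in\ H^0\bigl(\PP^1,\Sym^a\EE\otimes\OO(\delta)\bigr).$$
The space $W=H^0(\EE)$ consists of the linear forms on $\PP^n$ that vanish on $T$. Moreover $H^0(\EE(-1))=0$, because $|T|\ge r$. Hence $\EE=(W\otimes\OO)\oplus\EE'$, where $\EE'$ is a sum of line bundles of negative degree. It follows that $\tilde g$ is a section of
$$\bigoplus_{b\le\delta}\Sym^{a-b}W\otimes\Sym^b\EE'\otimes\OO(\delta).$$

\medskip
\emph{Step 4: conclusion.}
Set $y_0=0$ and give $z$ a general value. Then $\tilde g$ becomes a non-zero form $\varphi(y)$ of degree $a$, whose degree in $y_q$ is at most $\lambda_q$. By Step 3, $\varphi$ is a sum of products of $a$ linear forms, all but at most $\delta$ of which are restrictions of elements of $W$ to the span of $I$.

Choose $n+2$ points of $P$ that include $I$. All coefficients of the linear relation among them are non-zero. So there is a vector $v=\sum_{q\in I}v_q\,q$ in the span of $T$, with all $v_q\ne0$. Every element of $W$ vanishes at $v$, and therefore $\lambda_v(\varphi)\le\delta$. Lemma \ref{linear}(ii), applied to $\varphi$ and to the vectors $v$ and $q\in I$, gives
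$$2a\le\delta+\sum_{q\in I}\lambda_q .$$
By \eqref{delta}, this is the inequality $\rho\ell\le\mu_P(F)$.
\end{proof}

\subsection{A characterization of Veronese sets}

\begin{corollary}\label{recognition}
Let $n=2t\ge2$. If a form $F$ of degree $t+1$ satisfies $\lambda_p(F)\le1$ for all $p\in P$, then $P$ is Veronese.
\end{corollary}

\begin{proof}
Let $C$ be the rational normal curve through a subset $S\subseteq P$ of $n+3$ points. We have $\mu_S(F)\le1$, so Lemma \ref{baselocus}, applied to $S$ with $I=\emptyset$, gives $\lambda_x(F)\le1$ for all $x\in C$. By Lemma \ref{linear}(i), $F$ vanishes on $\sigma_t(C)$, so it is a scalar multiple of $\Delta_t$. Lemma \ref{hankel} shows that $P\subset C$.
\end{proof}

\section{Points not on a rational normal curve}\label{sec:off}

The aim of this section is the following bound.

\begin{theorem}\label{offcurve}
Assume that $P\subset\PP^n$ is not Veronese. Then every form $F$ satisfies
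$$\deg F\le\frac{\mu_P(F)}{\rho}+\frac{n-1}{2}\,\max_{p\in P}\lambda_p(F).$$
\end{theorem}

We argue by induction on $n$, and the induction requires a version in which the maximum is taken over a subset. Put
$$\kappa_P(F)=\deg F-\frac{\mu_P(F)}{\rho}.$$
This quantity is additive on products.

\begin{definition}
For $A\subseteq P\subset\PP^n$, we call the pair $(P,A)$ \emph{good} if every form $F$ satisfies
$$\kappa_P(F)\le\frac{n-1}{2}\,\max_{p\in A}\lambda_p(F).$$
\end{definition}

For $n=1$ every pair with $A\neq\emptyset$ is good. Indeed $\kappa_P(F)\le0$ then just says that the multiplicities of a binary form add up to at most its degree.

\subsection{Eliminating a point}

For $q\in P$, let $c_q(F)$ be the largest exponent with which an irreducible form $H$ satisfying $\lambda_q(H)=1$ divides $F$. It is zero if there is no such factor. Set
$$\gamma_q(F)=\max\left\{c_q(F),\ \tfrac12\lambda_q(F)\right\}\ \le\ \lambda_q(F).$$
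Elimination by discriminants and Wronskians is classical. In order to allow repeated factors, we replace the discriminant by an arbitrary invariant.

\begin{lemma}[Elimination lemma]\label{elimination}
Let $n\ge2$ and $q\in P$, and let $F$ be a form of degree $d$. There are an integer $e\ge1$ and a form $G$ on the target $\PP^{n-1}$ of the projection from $q$ such that
$$\deg G=e\,(d-\gamma_q(F)),\qquad \mu_{P/q}(G)\le e\,\mu_P(F),$$
and $\lambda_p(G)\le e\,\lambda_p(F)$ for all $p\in P\setminus\{q\}$.
\end{lemma}

\begin{proof}
Write $\lambda=\lambda_q(F)$ and $c=c_q(F)$. Choose coordinates $(x,y)$ with $q=(0,\dots,0,1)$, so that $F=\sum_{i=0}^{\lambda}f_i(x)y^i$.

\medskip
Case (1): $c\le\lambda/2$. If $\lambda=0$, take $G=F$. Otherwise regard $F$ as a binary form of degree $\lambda$ over the field $\CC(x)$. The multiplicities of its roots are the exponents of the irreducible factors of $F$ that involve $y$. They are at most $\lambda/2$: this holds by assumption for factors of degree one in $y$, and for degree reasons for the others.

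By Hilbert's description of the null cone (see \cite[Proposition 4.1]{MFK}), there is a homogeneous $\mathrm{SL}_2$-invariant $\Theta$ of binary forms of degree $\lambda$, of some degree $e\ge1$, such that
$$G=\Theta(f_0,\dots,f_\lambda)\ne0 .$$
Every monomial $f_{i_1}\cdots f_{i_e}$ of $\Theta$ has $i_1+\dots+i_e=e\lambda/2$. So $G$ is a form of degree $e(d-\lambda/2)$.

Let $p=(x_p,y_p)\in P\setminus\{q\}$. Since $\Theta$ is invariant under translations of $y$, the polynomial $G(x+\tau x_p)$ is the value of $\Theta$ on $F(x+\tau x_p,y+\tau y_p)$. The coefficients of the latter have degree at most $\lambda_p(F)$ in $\tau$, so $\lambda_p(G)\le e\lambda_p(F)$. Summing over $p$ gives $\mu_{P/q}(G)\le e\mu_P(F)$.

\medskip
Case (2): $c>\lambda/2$. Let $H=Uy+V$ be the irreducible factor with exponent $c$, and let $h=\deg H$. By Lemma \ref{linear}(i) there is $p_0\in P\setminus\{q\}$ with $\lambda_{p_0}(H)\ge1$. We may assume that $p_0=(1,0,\dots,0)$. Writing $\partial=\partial/\partial x_0$, consider the Wronskian
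$$R=U\,\partial V-V\,\partial U=U\,\partial H-H\,\partial U .$$
It is non-zero, since the irreducible form $H$ divides neither $U$ nor $\partial H$. It does not involve $y$ and has degree $2h-2$.

As $U=\partial H/\partial y$, the second expression gives $\lambda_p(R)\le2\lambda_p(H)$ for all $p$. The first gives $\lambda_{p_0}(R)\le2\lambda_{p_0}(H)-2$, because the Wronskian of two polynomials of degree at most $l$ has degree at most $2l-2$. Hence
$$\mu_{P/q}(R)\le2\Bigl(\sum_{p\in P}\lambda_p(H)-1\Bigr)-2-2(2h-2)=2\mu_P(H).$$

Now write $F=H^bF'$ with $b=2c-\lambda$. Then $\lambda_q(F')=2(\lambda-c)$ and $c_q(F')=\lambda-c$, so Case (1) applies to $F'$ and provides $e'$ and $G'$. Take $e=2e'$ and $G=R^{be'}G'^2$. Then
$$\deg G=e\bigl(b(h-1)+d-bh-(\lambda-c)\bigr)=e(d-c),$$
and the bounds on $\lambda_p(G)$ and $\mu_{P/q}(G)$ follow by additivity.
\end{proof}

\subsection{The inductive step}

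\begin{lemma}\label{step}
Assume that $P$ is not Veronese, so that $n\ge2$ and $\rho\ge2$. Let either $A=P$ or $A=P\setminus\{a\}$. In the second case assume that $\rho=2$ or that $A$ is not Veronese. If $(P/q,A\setminus\{q\})$ is good for every $q\in A$, then $(P,A)$ is good.
\end{lemma}

\begin{proof}
We prove that $\kappa_P(F)\le(n-1)\nu/2$ by induction on $\nu=\max_{p\in A}\lambda_p(F)$. If $\nu=0$, then $F$ is constant by Lemma \ref{linear}(i).

Let $\nu\ge1$, and let $\Phi$ be the product of the distinct irreducible factors of $F$ whose exponent is larger than $\nu/2$. Then $\lambda_p(\Phi)\le1$ for all $p\in A$.

\medskip
Case (1): $\lambda_q(\Phi)=0$ for some $q\in A$. Then $\gamma_q(F)\le\nu/2$. With $e$ and $G$ as in Lemma \ref{elimination}, we get
$$\kappa_P(F)\le\gamma_q(F)+\frac{\kappa_{P/q}(G)}{e}\le\frac\nu2+\frac{n-2}{2}\,\nu .$$

\medskip
Case (2): $\lambda_p(\Phi)=1$ for all $p\in A$. By induction $\kappa_P(F/\Phi)\le(n-1)(\nu-1)/2$, so it suffices to show that $\kappa_P(\Phi)\le(n-1)/2$. Let $h=\deg\Phi$. Lemma \ref{linear}(ii) gives $2h\le n+2$.

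If $2h\le n+1$, then $\mu_P(\Phi)\ge|A|-2h\ge\rho$, and $\kappa_P(\Phi)\le h-1\le(n-1)/2$.

If $2h=n+2$, then $A$ is Veronese by Corollary \ref{recognition}. Hence $A=P\setminus\{a\}$ and $\rho=2$. Since $P$ is not Veronese, the same corollary gives $\lambda_a(\Phi)\ge2$. Thus $\mu_P(\Phi)\ge3$, and $\kappa_P(\Phi)\le h-3/2=(n-1)/2$.
\end{proof}

\subsection{Points on a cone over a rational normal curve}

A projection $P/a$ may be Veronese even though $P$ is not. In this situation we never eliminate the point $a$. One configuration in $\PP^3$ needs a separate argument, which we give first.

\begin{lemma}\label{quartic}
Let $n=3$ and $\rho\ge3$, and let $a\in P$, $A=P\setminus\{a\}$ and $q\in A$. Assume that $A$ lies on irreducible quadric cones $Q$ and $Q'$, with vertices $a$ and $q$ respectively, and that $a\notin Q'$. Then $(P,A)$ is good.
\end{lemma}

\begin{proof}
The quartic curve $\Gamma=Q\cap Q'$ contains no line, because every line of $Q$ passes through $a$. It is not a sum of two conics, because it contains the $\rho+4\ge7$ points of $A$ and a plane contains at most three of them. So $\Gamma$ is integral and non-degenerate. It is singular at $q$. Intersecting with planes through $q$ and two further points of $A$, we see that $\mult_q\Gamma=2$ and that $\mult_p\Gamma=1$ for the $\rho+3$ points $p\in A\setminus\{q\}$.

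Assign the weights $w_q=2$ and $w_p=(2\rho+2)/(\rho+3)$ for $p\in A\setminus\{q\}$. Then
\begin{equation}\label{weights}
w_p\ge1\ \ (p\in A),\qquad\sum_{p\in A}w_p=2\rho+4,\qquad\sum_{p\in A}(w_p-1)=\rho .
\end{equation}
For an effective curve $D$ on $Q$, let $\xi(D)$ be its intersection number with a general ruling, away from the vertex. We claim that
\begin{equation}\label{curvebound}
\sum_{p\in A}w_p\mult_pD\le\frac{\rho+2}{2}\deg D+\xi(D).
\end{equation}

Both sides are additive, so we may take $D$ integral. A ruling contains at most one point of $A$, and $w_p\le2$, so \eqref{curvebound} holds for rulings. For $D=\Gamma$ both sides equal $2\rho+6$.

For any other $D$, put $\Sigma=\sum_{p\in A\setminus\{q\}}\mult_pD$. Intersecting $D$ with $Q'$ and with the rulings through the points, we find
$$\Sigma+2\mult_qD\le2\deg D,\qquad \Sigma\le(\rho+3)\,\xi(D).$$
So the left-hand side of \eqref{curvebound} is at most
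$$2\deg D+\frac{1}{\rho+3}\,\Sigma+\frac{\rho-2}{\rho+3}\,\Sigma\ \le\ 2\deg D+\xi(D)+\frac{\rho-2}{2}\deg D ,$$
and the claim is proved.

Let $F$ be a form of degree $d$ that does not vanish on $Q$. It cuts out on $Q$ a curve $D$ with $\deg D=2d$, $\xi(D)\le\lambda_a(F)$ and $\mult_pD\ge d-\lambda_p(F)$. By \eqref{weights} and \eqref{curvebound},
$$(\rho+2)d\le\lambda_a(F)+\sum_{p\in A}w_p\lambda_p(F).$$
The equation of $Q$ satisfies this with equality, so by additivity it holds for every form. Using \eqref{weights} again, we obtain
$$(\rho+2)d\le\sum_{p\in P}\lambda_p(F)+\rho\max_{p\in A}\lambda_p(F),$$
that is, $\kappa_P(F)\le\max_{p\in A}\lambda_p(F)$.
\end{proof}

\begin{proposition}\label{conecase}
Let $n\ge3$. If $P$ is not Veronese and $P/a$ is Veronese, then $(P,P\setminus\{a\})$ is good.
\end{proposition}

\begin{proof}
Put $A=P\setminus\{a\}$. By Lemma \ref{projdel}, either $\rho=2$ or $A$ is not Veronese. For every $q\in A$, the set $P/q$ is not Veronese by Lemma \ref{twoproj}, while $(P/q)/a$ is Veronese. Hence for $n\ge4$ the statement follows from Lemma \ref{step} by induction on $n$.

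Let $n=3$. Assume first that $\rho=2$, or that none of the sets $A/q$, $q\in A$, is Veronese. Since all pairs in $\PP^1$ are good, Lemma \ref{step} shows that the planar pairs $(P/q,A\setminus\{q\})$ are good. A second application shows that $(P,A)$ is good.

Otherwise $\rho\ge3$ and $A/q$ lies on a smooth conic for some $q\in A$. Let $Q'$ be the cone over this conic with vertex $q$. It does not contain $a$, since $P/q$ is not Veronese. Let $Q$ be the cone with vertex $a$ over the conic through $P/a$. Then Lemma \ref{quartic} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{offcurve}]
We show by induction on $n\ge2$ that $(P,P)$ is good. If $n\ge3$ and some $P/a$ is Veronese, this follows from Proposition \ref{conecase}. In the remaining cases every pair $(P/q,P/q)$ is good, either because it lies in $\PP^1$ or by induction. We conclude by Lemma \ref{step}.
\end{proof}

\section{The effectivity theorem}\label{sec:proof}

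We now prove Theorem \ref{main}. Put $\lambda_i=d-m_i$, and write $\lambda(S)=\sum_{i\in S}\lambda_i$. By \eqref{kS},
$$\nu_S:=d-k_S=\left\lfloor\frac{\lambda(S)-2d}{|S|-n-2}\right\rfloor .$$
In this notation the conditions of the theorem become
$$(A)\ \ \lambda_i\ge0,\qquad (B)\ \ 2d\le\lambda(S),\qquad (C_t)\ \ d\le t\nu_S+\lambda(I).$$
Distinct points of a rational normal curve are in linearly general position, so (b) implies (a).

\begin{proof}[Proof of Theorem \ref{main}, \textup{(a)} implies \textup{(c)}]
Let $F$ define an element of $\LL_P$. The three conditions are preserved when the $\lambda_i$ increase, so we may assume that $\lambda_i=\lambda_{p_i}(F)$. We identify sets of indices with sets of points. Condition $(A)$ is clear, and $(B)$ is Lemma \ref{linear}(ii).

To prove $(C_t)$ we may take $S=P$. Put $\mu=\mu_P(F)$ and $\nu=\lfloor\mu/\rho\rfloor$. We show that $d\le t\nu+\lambda(I)$ by induction on $\rho$, distinguishing three cases. Note that $P/I\subset\PP^{2t-1}$.

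\medskip
Case (1): $\lambda_p(F)\ge\nu+1$ for some $p\in P\setminus I$. Let $P'=P\setminus\{p\}$. Since $\mu<\rho(\nu+1)$, we have
$$\mu_{P'}(F)<(\rho-1)(\nu+1).$$
By $(B)$ this forces $\rho\ge2$. Then $\nu_{P'}\le\nu$, and the inequality follows by induction.

\medskip
Case (2): $P/I$ lies on a rational normal curve $C$. By Lemma \ref{baselocus} and \eqref{coeffdeg}, there is a form $F_\alpha$ on $\PP^{2t-1}$, of degree at least $d-\lambda(I)$, with $\lambda_x(F_\alpha)\le\nu$ for all $x\in C$. The secant variety $\sigma_t(C)$ fills $\PP^{2t-1}$. So there are $t$ points of $C$ on whose span $F_\alpha$ does not vanish identically, and Lemma \ref{linear}(i) gives $d-\lambda(I)\le t\nu$.

\medskip
Case (3): $\lambda_p(F)\le\nu$ for all $p\in P\setminus I$, and $P/I$ is not Veronese. Apply Lemma \ref{elimination} to the points of $I$ one after the other, and recall that $\gamma_q\le\lambda_q$. We obtain an integer $e\ge1$ and a form $G$ on $\PP^{2t-1}$ with
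$$\deg G\ge e\,(d-\lambda(I)),\qquad\mu_{P/I}(G)\le e\mu,\qquad\lambda_p(G)\le e\nu\quad(p\in P\setminus I).$$
Theorem \ref{offcurve}, applied to $G$, yields
$$d-\lambda(I)-(t-1)\nu\le\frac{\mu}{\rho}.$$
The left-hand side is an integer, so it is at most $\nu$.
\end{proof}

For the last implication we construct a product of the cones of Lemma \ref{cones}. We use the Gale--Ryser Theorem \cite{Gale,Ryser} in the following form. Let $\lambda_1,\dots,\lambda_s\ge0$ and $c_1\ge\dots\ge c_\nu\ge0$ be integers, and put
$$L(v)=\sum_{i=1}^s\min\{\lambda_i,v\}.$$
Suppose that $c_1+\dots+c_v\le L(v)$ for $1\le v\le\nu$. Then there are subsets $J_1,\dots,J_\nu$ of $\{1,\dots,s\}$, with $|J_j|=c_j$, such that each $i$ belongs to at most $\lambda_i$ of them.

\begin{proof}[Proof of Theorem \ref{main}, \textup{(c)} implies \textup{(b)}]
Let $\nu$ be the largest integer with $1\le\nu\le d$ and
\begin{equation}\label{level}
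L(\nu)\ge\rho\nu+2d .
\end{equation}
Such an integer exists. Indeed, let $v$ be the $(\rho+1)$-th largest of the $\lambda_i$. Then $L(v)-\rho v$ is the sum of the $n+2$ smallest ones, which is at least $2d$ by $(B)$. In particular $1\le v\le d$.

Write $d=t\nu+u$ with $t\ge1$ and $0\le u<\nu$. We claim that
\begin{equation}\label{corner}
L(u)\ge u(\rho+2t+2).
\end{equation}
Suppose not. Then $u\ge1$, and so $\nu<d$. Let $I=\{i:\lambda_i<u\}$ and $h=s-|I|$. Since $L(u)=hu+\lambda(I)$, we have $h\le\rho+2t+1$. If $h\le\rho+2t$, then
$$L(\nu)\le L(u)+h(\nu-u)<u(\rho+2t+2)+(\rho+2t)(\nu-u)=\rho\nu+2d,$$
against \eqref{level}. Hence $h=\rho+2t+1$, which gives $|I|=n+1-2t$ and $\lambda(I)<u$.

Now let $S=\{i:\lambda_i\le\nu\}\supseteq I$, and put $b=s-|S|=L(\nu+1)-L(\nu)$. Inequality \eqref{level} holds for $\nu$ and fails for $\nu+1$. Therefore $b<\rho$, that is $|S|\ge n+3$, and
$$\lambda(S)=L(\nu+1)-b(\nu+1)<(\rho-b)(\nu+1)+2d .$$
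So $\nu_S\le\nu$, and $(C_t)$ gives $d\le t\nu+\lambda(I)<t\nu+u=d$. This contradiction proves \eqref{corner}.

Take $c_j=\rho+2t+2$ for $j\le u$, and $c_j=\rho+2t$ for $u<j\le\nu$. The partial sums of the $c_j$ are affine on $[0,u]$ and on $[u,\nu]$, and $L$ is concave. So \eqref{level} and \eqref{corner} imply the hypothesis of the Gale--Ryser Theorem, and we obtain sets $J_1,\dots,J_\nu$. For $P$ on a rational normal curve, the form $F=F_{J_1}\cdots F_{J_\nu}$ given by Lemma \ref{cones} has degree $u(t+1)+(\nu-u)t=d$, and $\lambda_{p_i}(F)\le\lambda_i$ for all $i$. It defines an element of $\LL_P$.
\end{proof}

\begin{example}
Let $n=2t-1\ge3$ and $l\ge3$. Take $d=tl+1$ and $m_i=(t-1)l+1$ for all $i$. Then $\lambda_i=l$ and $\nu_P=l+\lfloor(l-2)/\rho\rfloor$, so $(C_t)$ requires $\rho\le l-2$. Thus a hypersurface of degree $tl+1$ has at most $n+l$ points of multiplicity $(t-1)l+1$ in linearly general position.

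For instance, $\LL_{P,7}(4^7)$ is empty for every set $P$ of seven points of $\PP^3$ in linearly general position. On the other hand, if $P$ lies on a twisted cubic, the seven quadric cones with vertices at the points give an element of $\LL_{P,14}(8^7)$. So the rounding in \eqref{kS} is essential, and Theorem \ref{main} is finer than a statement about cones of divisors.
\end{example}

\section{Applications}\label{sec:appl}

In this section $n\ge2$ and $s=|P|\ge n+3$.

\subsection{Waldschmidt constants}

The \emph{Waldschmidt constant} $\widehat\alpha(P)$ is the infimum of the ratios $d/m$ for which $\LL_{P,d}(m^s)$ is non-empty. For $s=n+3$ it is computed in \cite{NT}.

\begin{corollary}\label{waldschmidt}
For $P$ in linearly general position we have
$$\widehat\alpha(P)\ge\begin{cases}\dfrac{n+2}{n}&\text{if $n$ is even,}\\[2ex]\dfrac{(n+1)s}{(n-1)s+2}&\text{if $n$ is odd.}\end{cases}$$
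Equality holds if and only if $P$ lies on a rational normal curve. If it does not, then
\begin{equation}\label{gap}
\widehat\alpha(P)\ge\frac{(n+1)(s-n)+2}{(n-1)(s-n)+2}.
\end{equation}
\end{corollary}

\begin{proof}
Assume that $\LL_{P,d}(m^s)$ is non-empty, with $m\ge1$. Then $d>m$ by Lemma \ref{linear}. Put $\theta=d/(d-m)$, so that $d/m=\theta/(\theta-1)$ is a decreasing function of $\theta$.

If $n=2t$, condition $(B)$ gives $\theta\le t+1$. For $P$ Veronese this is attained by $\Delta_t$. If $n=2t-1$, condition $(C_t)$ with $S=P$ gives $\theta\le ts/(s-1)$. For $P$ Veronese this is attained by the product of the $s$ forms $F_{P\setminus\{p\}}$.

If $P$ is not Veronese, Theorem \ref{offcurve} gives
$$\theta\le\frac{n+1}{2}+\frac{1}{s-n},$$
which is \eqref{gap}. This bound on $\theta$ is strictly smaller than the previous ones. Indeed $1/(s-n)<1/2$, and $1/(s-n)<t/(s-1)$ when $n=2t-1\ge3$.
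\end{proof}

\begin{remark}
As $s$ grows, the right-hand side of \eqref{gap} tends to $(n+1)/(n-1)$. For $n=2t-1$ this limit is optimal. To see it, take general points on an elliptic normal curve $E\subset\PP^n$, and write $\OO_E(1)$ as a product of two line bundles of degree $t$. Multiplication of sections gives a $t\times t$ matrix of linear forms that has rank one along $E$. The matrix is $1$-generic, so its determinant is non-zero \cite{Eis}. This determinant has degree $t$ and multiplicity at least $t-1$ along $E$.
\end{remark}

\subsection{Effective cones}

Let $X_P$ be the blow-up of $\PP^n$ at $P$. We identify the Picard groups of all the varieties $X_P$ by means of the hyperplane class $H$ and the exceptional classes $E_1,\dots,E_s$.

\begin{corollary}
Let $P$ be in linearly general position, and let $P'$ be a set of $s$ points on a rational normal curve. Every integral divisor class that is effective on $X_P$ is effective on $X_{P'}$. In particular $\Eff(X_P)\subseteq\Eff(X_{P'})$. The two cones coincide if and only if $P$ lies on a rational normal curve.
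\end{corollary}

\begin{proof}
For $d\ge1$, the class $dH-\sum m_iE_i$ is effective exactly when the system of degree $d$ with multiplicities $\max\{m_i,0\}$ is non-empty. For $d\le0$, effectivity does not depend on the points. The inclusion now follows from Theorem \ref{main}, and so does the equality for $P$ Veronese. Conversely, the effective cone determines the Waldschmidt constant, so Corollary \ref{waldschmidt} applies.
\end{proof}

\subsection{Powers of linear forms}

Let $R=\CC[x_0,\dots,x_n]$, and let $\ell_1,\dots,\ell_s\in R$ be the linear forms dual to the points of $P$. By apolarity \cite{EI}, the degree $d$ part of $R/(\ell_1^{a_1},\dots,\ell_s^{a_s})$ is dual to the space of degree $d$ forms with $\lambda_{p_i}\le a_i-1$ for all $i$. By Theorem \ref{main}, the top degree of this algebra is largest when $P$ lies on a rational normal curve.

For equal exponents $a$ and even $n$, the largest value is $(n+2)(a-1)/2$, as for $n+2$ forms \cite{NT}. For odd $n$ it depends on $s$.

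\begin{corollary}
Let $n=2t-1\ge3$ and $a\ge2$. If $\ell_1,\dots,\ell_s$ are in linearly general position, then $R/(\ell_1^a,\dots,\ell_s^a)$ vanishes in all degrees larger than
$$d_0=\max_{\nu\ge a-1}\ \min\left\{t\nu,\ \left\lfloor\frac{s(a-1)-(s-n-2)\nu}{2}\right\rfloor\right\},$$
where $\nu$ ranges over the integers. It is non-zero in degree $d_0$ if $P$ lies on a rational normal curve.
\end{corollary}

\begin{proof}
Put $l=a-1$. Taking $\nu=l$ shows that $d_0\ge tl$, so we only need to consider degrees $d\ge l$, with all $\lambda_i=l$. We have
$$\nu_S=l+\left\lfloor\frac{(n+2)l-2d}{|S|-n-2}\right\rfloor .$$
Hence $(B)$ is equivalent to $\nu_P\ge l$, and it implies $\nu_S\ge\nu_P$ for all $S$. It also implies $(C_{t'})$ for $t'<t$, because $t'l+2(t-t')l\ge(t+1)l\ge d$.

The conditions of Theorem \ref{main} therefore reduce to $\nu_P\ge l$ and $d\le t\nu_P$. These hold if and only if there is an integer $\nu\ge l$ with $d\le t\nu$ and $2d\le sl-\rho\nu$, that is, if and only if $d\le d_0$.
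\end{proof}

\end{document}
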